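\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[margin=30truemm]{geometry}
\hypersetup{colorlinks=true}

\title[Uniformization of normal crossing varieties]{Uniformization theorem for normal crossing varieties with vanishing Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}
We determine the universal covers of projective simple normal crossing varieties with $c_{1}=c_{2}=0$ whose dual complex does not have dimension two. In particular, we classify the projective simple normal crossing Calabi--Yau varieties of dimension at least three that are glued from toric varieties.
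\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over the complex numbers.

By Yau's theorem \cite{yau}, a smooth projective $n$-fold with numerically trivial canonical divisor satisfies $c_{2}\cdot H^{n-2}\geq0$ for every ample $H$, and equality holds exactly when the universal cover is $\C^{n}$. This characterization of quotients of abelian varieties has been extended to klt varieties and klt pairs (\cite{gkp}, \cite{lutaji}, \cite{cgg}). For log smooth pairs with reduced boundary, Druel and Lo Bianco \cite{dlb} showed that the equality case consists of toric bundles over such quotients. All these results concern normal varieties.

Reducible Calabi--Yau varieties appear as limits of smooth ones and as exceptional divisors over log canonical singularities. Koll\'ar \cite{kollar} used them to construct log canonical singularities with large fundamental groups. The simplest way to produce them is to glue toric varieties along their boundaries, and the classical examples are toric boundaries, Mumford's degenerate abelian varieties \cite{mumford}, and the exceptional divisors of Tsuchihashi's cusps \cite{tsuchihashi}. Figueroa and Moraga developed this method in terms of complexes of smooth polytopes, and they raised the problem of approximating manifolds by such complexes \cite[\S1.6]{fm}. This leads to the problem of deciding which varieties, and which dual complexes, the toric gluing can produce.

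In this paper, we solve this problem for projective varieties of dimension at least three. We obtain the solution as the maximally degenerate case of a normal crossing version of Yau's theorem. Let $Z$ be a projective simple normal crossing (snc, for short) variety of dimension $n$ with components $Z_{i}$, and let $\partial Z_{i}\subset Z_{i}$ be the double locus. We put
$$c_{2}(Z)\cdot H^{n-2}:=\sum_{i}c_{2}\bigl(\Omega^{1}_{Z_{i}}(\log\partial Z_{i})\bigr)\cdot H^{n-2}.$$
A {\em Delzant polyhedron} is a convex lattice polyhedron $P$ with unimodular vertices and bounded facets. It may be unbounded, with infinitely many facets (Definition \ref{defn--polyhedron}). It defines a smooth toric variety $X_{P}$, locally of finite type, whose toric boundary is denoted by $\partial X_{P}$.

\begin{thm}\label{thm--main}
Let $Z$ be a connected projective snc variety of dimension $n\geq2$ such that $K_{Z}\equiv0$, and let $H$ be an ample line bundle on $Z$. Let $d$ be the dimension of the dual complex of $Z$.
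\begin{enumerate}[(1)]
\item We have $c_{2}(Z)\cdot H^{n-2}\geq0$.
\item Suppose that $d\neq2$. Then $c_{2}(Z)\cdot H^{n-2}=0$ if and only if the universal cover of $Z$ is isomorphic to $\partial X_{P}\times\C^{n-d}$ for a Delzant polyhedron $P\subset\R^{d+1}$.
\end{enumerate}
\end{thm}

The inequality, and the structure of each single component in the equality case, follow from known results (Proposition \ref{prop--component}). The content of Theorem \ref{thm--main} is that the components can be assembled only along the boundary of one convex set. We do not assume that $Z$ is smoothable, that it is $d$-semistable, or that it is a divisor in a smooth variety. The ambient variety $X_{P}$ is constructed from $Z$. As far as we know, no uniformization theorem was previously available in this generality.

We say that $Z$ {\em has toric components} if each $Z_{i}$ is a toric variety whose toric boundary is $\partial Z_{i}$. We write $\cD(Z)$ for the dual complex.

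\begin{thm}\label{thm--toric}
Let $Z$ be a connected projective snc variety of dimension $n\geq3$ with toric components, and put $\Gamma=\pi_{1}(\cD(Z))$. Then there are a Delzant polyhedron $P\subset\R^{n+1}$ and an action of $\Gamma$ on $X_{P}$, by toric automorphisms composed with torus translations, such that
$$Z\simeq\partial X_{P}/\Gamma$$
and $\partial X_{P}\to Z$ is the universal cover. In particular, if $\cD(Z)$ is simply connected, then $Z$ is the toric boundary of a smooth projective toric variety.
\end{thm}

This puts a strong restriction on the topology.

\begin{thm}\label{thm--topology}
Let $Z$ and $\Gamma$ be as in Theorem \ref{thm--toric}. Then $\Gamma\simeq\pi_{1}(Z)$ is a subgroup of ${\rm GL}_{n+1}(\Z)$, and $\cD(Z)$ is homeomorphic to $(\Omega/\R_{>0})/\Gamma$, where $\Gamma$ acts freely on $\Omega/\R_{>0}$ and one of the following holds.
\begin{enumerate}[(1)]
\item $\Omega=\R^{n+1}\setminus\{0\}$, the group $\Gamma$ is finite, and $\cD(Z)$ is a spherical space form.
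\item $\Omega$ is an open convex cone in $\R^{n+1}\setminus\{0\}$, and $\cD(Z)$ is aspherical.
\end{enumerate}
\end{thm}

For example, $S^{1}\times S^{n-1}$, $S^{2}\times S^{2}$ and $\mathbb{CP}^{2}$ do not occur, even up to homotopy, and $\pi_{1}(Z)$ is never a nontrivial free group. So a general manifold cannot be approximated by complexes of smooth lattice polytopes.

We point out a conflict with \cite[Theorems 9 and 11]{fm}, where such complexes, and snc threefolds with toric components, are asserted to exist for all $3$-manifolds smoothly embedded in $\R^{4}$. For connected sums of copies of $S^{1}\times S^{2}$, Theorem \ref{thm--topology} shows that these threefolds cannot be projective, and Theorem \ref{thm--tiling} shows that the polytopes cannot be glued by lattice isomorphisms. Our results do not exclude other constructions of the singularities considered in \cite{fm}.

When $Z$ can be contracted, we recover the data of a cusp.

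\begin{thm}\label{thm--cusp}
Let $\pi\colon Y\to V$ be a resolution of a normal isolated singularity of dimension $n+1\geq4$. Suppose that the exceptional set $Z$ is the reduced fiber over the singular point, that $Z$ is an snc divisor with toric components, and that $-E$ is $\pi$-ample for an effective divisor $E$ with support $Z$. Then case (2) of Theorem \ref{thm--topology} holds, and the closure of $\Omega$ contains no line. Thus $(\Omega,\Gamma)$ defines a cusp singularity in the sense of \cite{tsuchihashi}.
\end{thm}

The proofs rest on a statement about polytopes (Theorem \ref{thm--tiling}), which has two parts. The first part develops a complex of dimension $d\geq3$ into $\R^{d+1}$. It adapts the classical argument that a simple cell decomposition of $\R^{d}$ is the projection of a convex surface (\cite{davis}, \cite{aurenhammer}). The second part shows that the resulting locally convex hypersurface is convex. The theorem of van Heijenoort \cite{vanheijenoort} does not apply, because the hypersurface is not known to be complete. We use his method of growing convex caps, and we replace completeness by a count of lattice points. This is a discrete counterpart of the theorem of Trudinger and Wang \cite{tw} on affine complete hypersurfaces.

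Finally, the case $d=2$ is a true exception.

\begin{thm}\label{thm--example}
For every $n\geq2$, there is a connected projective snc variety $Z$ of dimension $n$ with $K_{Z}\equiv0$, $c_{2}(Z)\cdot H^{n-2}=0$ and $\dim\cD(Z)=2$ whose universal cover is not of the form $\partial X_{P}\times\C^{n-2}$.
\end{thm}

The paper is organized as follows. Section \ref{sec2} contains the definitions and the known facts that we need. In Section \ref{sec3}, we prove the convexity theorem for tilings. In Section \ref{sec4}, we deduce Theorems \ref{thm--main}--\ref{thm--example}. Section \ref{sec5} is an appendix on the unbounded polyhedra that occur.

\section{Preliminaries}\label{sec2}

\subsection{Normal crossing varieties}
An {\em snc variety} of dimension $n$ is a reduced scheme, or a reduced complex space, which has smooth irreducible components and is analytically locally isomorphic to $\{x_{0}\cdots x_{k}=0\}\subset\C^{n+1}$. A {\em stratum} is a connected component of an intersection of irreducible components. For a stratum $S$, we denote by $\partial S$ the union of the strata properly contained in $S$. It is an snc divisor on $S$, and $K_{Z}|_{S}=K_{S}+\partial S$. The {\em dual complex} $\cD(Z)$ has one $k$-simplex for each stratum of codimension $k$.

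\begin{rem}\label{rem--glue}
A continuous map from an snc variety to a complex space is holomorphic if it is holomorphic on each irreducible component. Indeed, holomorphic functions on coordinate hyperplanes that agree on the intersections extend locally to the ambient space by inclusion--exclusion. The same holds for morphisms of schemes.
\end{rem}

\subsection{Toric pairs and toric bundles}\label{subsec--toric}
We refer to \cite{oda} for toric geometry.

\begin{defn}[Delzant polyhedra]\label{defn--polyhedron}
A {\em Delzant polyhedron} is a closed convex set $P\subsetneq\R^{d+1}$ with nonempty interior such that
\begin{itemize}
\item $\partial P$ is a locally finite union of faces which are lattice polytopes, and
\item the tangent cone at each vertex is generated by a basis of $\Z^{d+1}$.
\end{itemize}
If $P$ is bounded, it is called a {\em Delzant polytope}. We write $\Sigma_{P}$ for the inner normal fan and $X_{P}$ for its toric variety. For a face $\sigma$ of $P$, we write $X_{\sigma}\subset X_{P}$ for the orbit closure and $x_{\sigma}$ for the distinguished point of its open orbit.
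\end{defn}

A {\em toric pair} $(F,\partial F)$ is a smooth projective toric variety with its toric boundary. We do not choose a base point in $O=F\setminus\partial F$. The character lattice $M=\mathcal{O}(O)^{\times}/\C^{\times}$ is intrinsic, and $O$ is a torsor under ${\rm Hom}(M,\C^{\times})$. We use two more intrinsic constructions. Let $F'\subset F$ be an orbit closure with open orbit $O'$.

First, let $H$ be an ample line bundle on $F$. The nowhere vanishing sections of $H|_{O}$, up to scalars, form an $M$-torsor. Those which extend to $F$ are the lattice points of a Delzant polytope $P(F,H)$. Restriction of sections identifies a face of $P(F,H)$ with $P(F',H|_{F'})$ as lattice polytopes.

Second, there is a {\em retraction} $O\to O'$, obtained by taking limits along a one-parameter subgroup in the relative interior of the cone of $O'$. Retractions are transitive. If $O_{1},\dots,O_{k}$ are the one-dimensional orbits adjacent to a fixed point, then the retractions give an isomorphism
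\begin{equation}\label{eq--product}
O\simeq O_{1}\times\cdots\times O_{k},
\end{equation}
as one sees in the chart $\C^{k}$ at that point.

\begin{defn}[Toric bundles]
A {\em toric bundle} is a holomorphic map $a\colon(Y,D)\to B$ to a connected complex manifold which is locally on $B$ a product with a toric pair.
\end{defn}

The automorphism group of a toric pair is an extension of a finite group by the torus. Hence the structure group reduces to the torus when $B$ is simply connected. In general, $T_{Y/B}(-\log D)$ is the flat bundle associated to the local system of cocharacter lattices. Therefore, in real cohomology,
\begin{equation}\label{eq--chern}
c\bigl(T_{Y}(-\log D)\bigr)=a^{*}c(T_{B}).
\end{equation}
The map $a^{*}$ is injective on real cohomology, because the fixed points in the fibers form a finite \'etale cover of $B$.

\begin{prop}\label{prop--component}
Let $Y$ be a smooth projective variety of dimension $n\geq2$, let $D$ be a reduced snc divisor with $K_{Y}+D\equiv0$, and let $H$ be ample. Then $c_{2}(\Omega^{1}_{Y}(\log D))\cdot H^{n-2}\geq0$. If equality holds, then $(Y,D)$ is a toric bundle over a finite \'etale quotient of an abelian variety, possibly of dimension zero.
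\end{prop}

\begin{proof}
By Campana--P\u{a}un \cite{cp}, when $K_{Y}+D$ is pseudo-effective, every torsion-free quotient of $\Omega^{1}_{Y}(\log D)$ has nonnegative $H$-degree. Here the bundle has degree zero, so it is semistable. The first assertion is then Bogomolov's inequality \cite[Theorem 7.3.1]{hl}.

Suppose that equality holds. A semistable bundle with $c_{1}\equiv0$ and $c_{2}\cdot H^{n-2}=0$ is a successive extension of unitary flat bundles (\cite[Theorem 2]{simpson}, \cite{uy}). So $T_{Y}(-\log D)$ has vanishing real Chern classes, and its pullback to the normalization of any rational curve is trivial. The main theorem of \cite{dlb} states that if this triviality holds and $-(K_{Y}+D)$ is nef, then the maximal rationally connected fibration is a toric bundle $(Y,D)\to B$ over a smooth projective variety. By (\ref{eq--chern}), the real Chern classes of $B$ vanish. By Yau's theorem, $B$ is a finite \'etale quotient of an abelian variety.
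\end{proof}

\subsection{Tilings}
Cells are always closed. For a vertex $v$ of a cell complex, $E(v)$ denotes the set of edges at $v$, and $E(v,\sigma)$ denotes the set of those contained in the cell $\sigma$.

\begin{defn}[Simple tilings and Delzant tilings]
A {\em simple tiling} of dimension $d\geq1$ is a connected regular CW complex $K$, possibly infinite, with the following structure.
\begin{itemize}
\item Each cell is a convex polytope, and the cells contained in it are its faces, with the induced affine structures.
\item For each vertex $v$, we have $\#E(v)=d+1$, and $\sigma\mapsto E(v,\sigma)$ is a bijection from the cells containing $v$ to the proper subsets of $E(v)$, with $\dim\sigma=\#E(v,\sigma)$.
\end{itemize}
The $d$-cells are called {\em facets}. We call $K$ a {\em Delzant tiling} if moreover each cell is a Delzant polytope and faces carry the induced lattice structures.

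An {\em immersion} of $K$ is a map $f\colon K\to\R^{d+1}$ which is affine on each cell and sends the $d+1$ edges at any vertex to segments with linearly independent directions.
\end{defn}

The cells of a simple tiling are simple polytopes. Hence, for cells $\tau$ and $\sigma$ containing $v$, we have $\tau\subset\sigma$ if and only if $E(v,\tau)\subset E(v,\sigma)$. An immersion is injective on each cell. A connected covering space of a simple (resp.~Delzant) tiling is again such a tiling.

\section{Convexity of Delzant tilings}\label{sec3}

A {\em presheaf} $\cF$ on a simple tiling $K$ consists of sets $\cF(\sigma)$ for the cells and transitive restriction maps $\cF(\sigma)\to\cF(\tau)$ for $\tau\subset\sigma$. A {\em global section} is a compatible family $(s_{\sigma})$ indexed by all the cells. For a vertex $v$ and a subset $I\subset E(v)$, we put
$$\cF(v,I)=\bigl\{\bigl(s_{v},(s_{e})_{e\in I}\bigr)\;\big|\;s_{v}\in\cF(v),\ s_{e}\in\cF(e),\ s_{e}|_{v}=s_{v}\bigr\}.$$

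\begin{lem}\label{lem--extension}
Let $K$ be a simply connected simple tiling of dimension $d\geq3$, and let $\cF$ be a presheaf on $K$. Suppose that
\begin{itemize}
\item[$(*)$] the map $\cF(\sigma)\to\cF(v,E(v,\sigma))$ is bijective whenever $v$ is a vertex of a cell $\sigma$.
\end{itemize}
Then, for every vertex $v$, restriction is a bijection from the set of global sections to $\cF(v,E(v))$.
\end{lem}

\begin{proof}
For a cell $\tau$, let $\cF_{\tau}$ be the set of compatible families $(s_{\sigma})_{\sigma\supset\tau}$. By $(*)$, we have $\cF_{v}=\cF(v,E(v))$.

Let $e$ be an edge with vertices $v$ and $w$. We check that the forgetful map $\cF_{v}\to\cF_{e}$ is bijective. Each $e'\in E(v)\setminus\{e\}$ lies in a unique $2$-cell containing $e$. So a family in $\cF_{e}$ determines, by restriction, an element of $\cF(v,E(v))=\cF_{v}$. By $(*)$, this element has the given values on all $\sigma\supset e$. This is the inverse map. We obtain a bijection $\cF_{v}\to\cF_{w}$, which we call the transport along $e$. It does not change $s_{\sigma}$ for $\sigma\supset e$.

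Let $G$ be a $2$-cell containing $v$. The transport around $\partial G$ does not change $s_{\sigma}$ for $\sigma\supset G$. Since $\#E(v)\geq4$, every edge at $v$ lies in a cell containing $G$. Hence the transport around $\partial G$ is the identity of $\cF_{v}$.

Since $K$ is simply connected, the transport along an edge path depends only on its end points. Thus an element of $\cF_{v}$ gives an element of $\cF_{w}$ for each vertex $w$. The value on a cell $\sigma$ does not depend on the vertex $w\in\sigma$, because the edge graph of $\sigma$ is connected. These values form a global section. Any global section is invariant under transport, so the extension is unique.
\end{proof}

The next lemma is the polyhedral form of Hadamard's theorem on closed locally convex hypersurfaces (cf.~\cite{vanheijenoort}). We include the usual proof by the Gauss map.

\begin{lem}\label{lem--compact}
Let $K$ be a finite simple tiling of dimension $d\geq2$, and let $f\colon K\to\R^{d+1}$ be an immersion. Then $f$ is an isomorphism onto the boundary complex of a simple convex polytope of dimension $d+1$.
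\end{lem}

\begin{proof}
Let $F$ be a facet. At each vertex of $F$, exactly one edge is not contained in $F$. For adjacent vertices $v,w$ of $F$, these two edges and the edge $vw$ lie in one $2$-cell, which is a convex polygon. So their images are on the same side of the hyperplane spanned by $f(F)$. Hence there is a linear form $u_{F}$ which is constant on $f(F)$ and increases along all the edges leaving $F$. At a vertex $v$, the forms $u_{F}$ with $F\ni v$ are positive multiples of the basis dual to the edge vectors.

For a cell $\sigma$, let $C_{\sigma}$ be the simplicial cone generated by the $u_{F}$ with $F\supset\sigma$. We glue abstract copies of these cones according to the inclusions of cells. Let $C$ be the resulting cone complex with the origin removed, and let $g\colon C\to(\R^{d+1})^{*}\setminus\{0\}$ be the natural map.

We check that $g$ is a local homeomorphism. The span $L$ of $C_{\sigma}$ is the annihilator of the direction space of $f(\sigma)$. The images in $(\R^{d+1})^{*}/L$ of the cones $C_{\tau}$, for the faces $\tau$ of $\sigma$, are exactly the cones of the normal fan of $f(\sigma)$. Lifting their generators to the corresponding $u_{F}$, we get a continuous piecewise linear section $s$ of the quotient map $x\mapsto\bar{x}$. Then $g$ maps the open star of $C_{\sigma}$ homeomorphically onto the open set
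$$\{x\mid x-s(\bar{x})\text{ lies in the relative interior of }C_{\sigma}\}.$$

The space $C/\R_{>0}$ is compact and connected, so it is a covering space of the sphere $S^{d}$. Since $d\geq2$, the map $g$ is a homeomorphism. Thus the $C_{\sigma}$ are the distinct nonzero cones of a complete fan.

Let $\ell$ be in the interior of $C_{v}$. If a vertex $w$ minimizes $\ell\circ f$, then $\ell\in C_{w}$, and so $w=v$. Therefore the $f(v)$ are the distinct vertices of their convex hull $Q$, and the normal cone at $f(v)$ contains $C_{v}$. Since the $C_{v}$ cover the whole space, our fan is the normal fan of $Q$. The face dual to $C_{\sigma}$ is the convex hull of the $f(v)$ with $v\in\sigma$, which is $f(\sigma)$.
\end{proof}

For infinite tilings, integrality takes the place of compactness.

\begin{prop}\label{prop--convex}
Let $K$ be a simple tiling of dimension $d\geq3$, and let $f\colon K\to\R^{d+1}$ be an immersion which sends every vertex into $\Z^{d+1}$. Then $f$ is a homeomorphism onto the boundary of a closed convex set $P$ with nonempty interior. The images of the cells are faces of $P$, and they form a locally finite family.
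\end{prop}

\begin{proof}
We divide the proof into four steps.

\begin{stepa}
In this step, we fix notation.

For a vertex $v$, let $\Lambda_{v}$ be the simplicial cone with apex $f(v)$ spanned by the images of the edges at $v$. Fix a vertex $p$. Choose a linear form $\ell$ which is injective on $\Z^{d+1}$ and increases along all the edges at $p$. We also write $\ell$ for $\ell\circ f$, and we call it the height. It is nonconstant on each edge. The number
$$N(h)=\#\bigl(\Lambda_{p}\cap\Z^{d+1}\cap\{\ell<h\}\bigr)$$
is finite for every $h$. We call $h>\ell(p)$ {\em regular} if $h\notin\ell(\Z^{d+1})$.

For $h>\ell(p)$, let $V_{h}$ be the set of vertices joined to $p$ by an edge path in $\{\ell<h\}$. In a cell $\sigma$, each vertex is joined to the lowest vertex by a descending path. Therefore,
\begin{itemize}
\item[$(\dagger)$] if $\sigma$ has a vertex in $V_{h}$, then all the vertices of $\sigma$ of height less than $h$ belong to $V_{h}$.
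\end{itemize}
Let $K_{h}$ be the union of the sets $\sigma\cap\{\ell\leq h\}$, where $\sigma$ runs over the cells having a vertex in $V_{h}$.
\end{stepa}

\begin{stepa}\label{step--cap}
Suppose that $h$ is regular and $V_{h}$ is finite. In this step, we show that $f$ embeds $K_{h}$ in the boundary of a convex polytope.

Consider the slice $K_{h}\cap\{\ell=h\}$, whose cells are the slices of the cells of $K$. A vertex $x$ of the slice lies in the interior of an edge $e$, and the lower end $v$ of $e$ is in $V_{h}$ by $(\dagger)$. The cells of the slice containing $x$ correspond to the cells $\sigma\supset e$, hence to the proper subsets of the $d$-element set $E(v)\setminus\{e\}$. The $d$ edges of the slice at $x$ have independent directions, because the edges in $E(v)\setminus\{e\}$ are independent modulo $e$. So each connected component of the slice is a finite simple tiling of dimension $d-1\geq2$, immersed in the hyperplane $\{\ell=h\}$. By Lemma \ref{lem--compact}, it is the boundary of a simple $d$-polytope.

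We attach these polytopes to $K_{h}$ as new facets, one for each component, and we call the result $\widehat{K}_{h}$. The edges of $\widehat{K}_{h}$ at $x$ are the lower part of $e$ and the $d$ edges of the slice. The proper subsets containing the first edge correspond to the truncated cells. The proper subsets of the other $d$ edges correspond to the cells of the slice, and the set of all these $d$ edges corresponds to the new facet. Nothing changes at the vertices in $V_{h}$. Hence $\widehat{K}_{h}$ is a finite simple tiling of dimension $d$, and $f$ extends to an immersion of it.

By Lemma \ref{lem--compact} again, $\widehat{K}_{h}$ is the boundary complex of a convex polytope $P_{h}$. In particular,
\begin{equation}\label{eq--cap}
f\text{ is injective on }K_{h},\quad\text{and}\quad f(K_{h})\subset P_{h}\subset\Lambda_{v}\text{ for all }v\in V_{h}.
\end{equation}
Taking $v=p$, we obtain $\#V_{h}\leq N(h)$.
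\end{stepa}

\begin{stepa}\label{step--finite}
In this step, we prove that $V_{h}$ is finite for every $h$.

Suppose that $h$ is regular, $V_{h}$ is finite, and $V_{h}$ is not the set of all vertices. Let $c$ be the least height of a vertex outside $V_{h}$ which is adjacent to $V_{h}$, and let $A$ be the finite set of such vertices of height $c$. Then $c>h$ and $V_{c}=V_{h}$.

Let $w\in A$, and let $w'$ be a neighbor of $w$ of height less than $c$. The vertex $w$ also has a neighbor $w''\in V_{c}$, and the edges $ww'$ and $ww''$ lie in a common cell. By $(\dagger)$, we have $w'\in V_{c}=V_{h}$. It follows that all the neighbors of $V_{h}\cup A$ outside this set have height greater than $c$. There are only finitely many of them. So $V_{h'}=V_{h}\cup A$ for a regular $h'$ slightly greater than $c$.

We start from a regular $h_{1}$ with $V_{h_{1}}=\{p\}$ and repeat this construction. If it stops, then $K$ is finite. Otherwise we obtain regular values $h_{1}<h_{2}<\cdots$ such that the sets $V_{h_{j}}$ are finite and strictly increasing. Step \ref{step--cap} gives $j\leq\#V_{h_{j}}\leq N(h_{j})$, so $h_{j}\to\infty$. In both cases, every $V_{h}$ is finite.
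\end{stepa}

\begin{stepa}
We now construct $P$.

Since $K$ is connected, every cell is contained in $K_{h}$ for large $h$. By Step \ref{step--finite} and (\ref{eq--cap}), the map $f$ is injective and its image lies in $P:=\bigcap_{v}\Lambda_{v}$. Let $h$ be regular. The polytope $P_{h}$ is the convex hull of $f(K_{h})$, so $P_{h}\subset P\cap\{\ell\leq h\}$. Each facet of $P_{h}$ either lies in $\{\ell=h\}$ or contains $f(v)$ for some $v\in V_{h}$, where the tangent cone of $P_{h}$ is $\Lambda_{v}$. This gives the reverse inclusion. Hence
$$P\cap\{\ell\leq h\}=P_{h}.$$
So $P$ coincides with the polytope $P_{h}$ on the open set $\{\ell<h\}$, and there $\partial P$ coincides with $f(K_{h})$. Letting $h\to\infty$, we obtain all the assertions.\qedhere
\end{stepa}
\end{proof}

\begin{thm}\label{thm--tiling}
Every simply connected Delzant tiling $K$ of dimension $d\geq3$ is isomorphic to the boundary complex of a Delzant polyhedron $P\subset\R^{d+1}$. Every automorphism of the Delzant tiling $K$ is induced by a unique element of $\Z^{d+1}\rtimes{\rm GL}_{d+1}(\Z)$ preserving $P$.
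\end{thm}

\begin{proof}
Let $\cF(\sigma)$ be the group of integral affine functions on $\sigma$. Since the primitive edge vectors at a vertex of $\sigma$ form a basis of its lattice, $\cF$ satisfies $(*)$. Let $\mathcal{A}$ be the group of global sections. By Lemma \ref{lem--extension}, for every vertex $v$, the value at $v$ and the slopes along the edges at $v$ give an isomorphism $\mathcal{A}\simeq\Z^{d+2}$.

Choose a basis $1,f_{0},\dots,f_{d}$ of $\mathcal{A}$, and put $f=(f_{0},\dots,f_{d})$. Then $f$ sends vertices to lattice points, and it sends the primitive edge vectors at each vertex to a basis of $\Z^{d+1}$. By Proposition \ref{prop--convex}, $f$ identifies $K$ with the boundary complex of a Delzant polyhedron, together with the lattice structures. An automorphism of $K$ acts on $\mathcal{A}$ and fixes the constants. This gives the second assertion.
\end{proof}

\section{Proof of main results}\label{sec4}

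\subsection{Uniformization theorem}
We first prove Theorem \ref{thm--main}. Theorems \ref{thm--toric}, \ref{thm--topology} and \ref{thm--cusp} are then read off from the construction.

\begin{proof}[Proof of Theorem \ref{thm--main}]
Assertion (1) follows by applying Proposition \ref{prop--component} to each $(Z_{i},\partial Z_{i})$. In Steps \ref{step--strata}--\ref{step--cover}, we assume that $c_{2}(Z)\cdot H^{n-2}=0$ and $d\neq2$. Then every $(Z_{i},\partial Z_{i})$ is a toric bundle over a finite \'etale quotient $B_{Z_{i}}$ of an abelian variety. If $d=0$, then $Z=B_{Z}$, and we take a half-line for $P$. So we assume $d\geq1$ in these steps.

\begin{stepb}\label{step--strata}
In this step, we describe the strata of $Z$.

Let $S\subset Z_{i}$ be a stratum. Over a small open set $U\subset B_{Z_{i}}$, it is a union of products of $U$ with orbit closures. These are disjoint because $S$ is smooth. So the Stein factorization $S\to B_{S}\to B_{Z_{i}}$ consists of a toric bundle $(S,\partial S)\to B_{S}$ and a finite \'etale map. The variety $B_{S}$ contains no rational curve, so the fibers of $S\to B_{S}$ are the classes of points joined by chains of rational curves. Hence $S\to B_{S}$ does not depend on $i$. An inclusion $S'\subset S$ of strata induces a finite \'etale map $B_{S'}\to B_{S}$.

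Since $Z$ is connected, all the $B_{S}$ have the same dimension $g$, and their universal covers are isomorphic to $\C^{g}$. A stratum $S$ is minimal if and only if $S=B_{S}$. Therefore $d=n-g$, and every minimal stratum lies in exactly $d+1$ components.
\end{stepb}

\begin{stepb}\label{step--charts}
In this step, we attach a Delzant tiling to $(Z,H)$.

A {\em chart} is a pair $\alpha=(S,q)$ of a stratum $S$ and a holomorphic covering map $q\colon\C^{g}\to B_{S}$. We write $(S',q')\leq(S,q)$ if $S'\subset S$ and $q$ is the composition of $q'$ with $B_{S'}\to B_{S}$. Put
$$Y_{\alpha}=S\times_{B_{S}}\C^{g}.$$
This is a toric bundle over $\C^{g}$, and $Y_{\alpha}\to S$ is a covering map. For $S'\subset S$, the space $B_{S'}\times_{B_{S}}\C^{g}$ is a disjoint union of copies of $\C^{g}$, indexed by the lifts $q'$ of $q$. Hence the strata of $Y_{\alpha}$ are exactly the $Y_{\beta}$ with $\beta\leq\alpha$.

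Let $P_{\alpha}$ be the polytope of the fiber of $Y_{\alpha}$ over $0\in\C^{g}$, polarized by $H$. By Subsection \ref{subsec--toric}, its faces are canonically the $P_{\beta}$ with $\beta\leq\alpha$. We glue all the $P_{\alpha}$ along these identifications, and we let $K_{0}$ be a connected component of the resulting complex.

The charts above $(S,q)$ correspond bijectively to the strata containing $S$. If $S$ is minimal, these correspond to the nonempty subsets of the set of $d+1$ components containing $S$. Passing to complements, we see that $K_{0}$ is a Delzant tiling of dimension $d$. Let $K$ be its universal cover. For a cell $\sigma$ of $K$ lying over $P_{\alpha}$, we put $Y_{\sigma}=Y_{\alpha}$.
\end{stepb}

\begin{stepb}\label{step--map}
In this step, we construct a holomorphic map $\Phi\colon\partial X_{P}\times\C^{g}\to Z$.

Let $O_{\sigma}\subset Y_{\sigma}$ be the complement of the boundary. It is a principal bundle over $\C^{g}$ under the torus $T_{\sigma}$ whose character lattice is the lattice of $\sigma$. Let $\cF(\sigma)$ be the set of its holomorphic sections. The retractions make $\cF$ a presheaf on $K$. For a vertex $v$, the set $\cF(v)$ is a point, and $(*)$ follows from (\ref{eq--product}). For an edge $e$, the set $\cF(e)$ is nonempty, because principal $\C^{\times}$-bundles over $\C^{g}$ are trivial.

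Suppose that $d\geq3$. By Lemma \ref{lem--extension}, $\cF$ has a global section $(s_{\sigma})$. By Theorem \ref{thm--tiling}, $K$ is the boundary complex of a Delzant polyhedron $P$.

If $d=1$, then $K$ is a subdivided line, and any choice of the $s_{e}$ is a global section. In this case, let $P$ be the convex hull of the points $(k,k(k-1)/2)$ for $k\in\Z$, and identify the cells of $K$ with the proper faces of $P$ in order. The lengths of the edges play no role below.

In both cases, there is a unique $T_{\sigma}$-equivariant isomorphism
$$\varphi_{\sigma}\colon X_{\sigma}\times\C^{g}\longrightarrow Y_{\sigma}$$
over $\C^{g}$ which sends the constant section $x_{\sigma}$ to $s_{\sigma}$. It commutes with the retractions, so it sends $x_{\tau}$ to $s_{\tau}$ for $\tau\subset\sigma$. Hence it restricts to $\varphi_{\tau}$. By Remark \ref{rem--glue}, the compositions of the $\varphi_{\sigma}$ with the maps $Y_{\sigma}\to Z$ glue to a holomorphic map $\Phi$.
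\end{stepb}

\begin{stepb}\label{step--cover}
In this step, we prove that $\Phi$ is the universal cover.

Take $z\in Z$, and let $S$ be the stratum with $z\in S\setminus\partial S$. Choose a neighborhood $U$ of $z$ which is a union of coordinate hyperplanes in a polydisc centered at $z$. Let $y\in\Phi^{-1}(z)$. Then $y\in O_{\tau}$ for a cell $\tau$ lying over $S$, and the cells $\sigma\supset\tau$ correspond bijectively to the strata $S'\supset S$. Each $Y_{\sigma}\to S'$ is a covering map, so the polydisc $U\cap S'$ has a unique lift to $Y_{\sigma}$ through $y$. By uniqueness, these lifts are compatible. By Remark \ref{rem--glue}, they give an isomorphism from $U$ onto an open neighborhood $U_{y}$ of $y$, inverse to $\Phi$.

The sets $U_{y}$ are disjoint because $U$ is connected. They cover $\Phi^{-1}(U)$, because every sheet of a component of $\partial X_{P}\times\C^{g}$ over a branch of $U$ contains a point over $z$. Thus $\Phi$ is a covering map.

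Each $X_{\sigma}$ is connected and simply connected. So a covering space of $\partial X_{P}$ is trivial on each stratum, and its sheets define a covering space of $K$. The latter is trivial. Hence $\partial X_{P}$ is simply connected, and $\Phi$ is the universal cover.
\end{stepb}

\begin{stepb}
Finally, we prove the converse in (2).

Suppose that the universal cover of $Z$ is $\partial X_{P}\times\C^{g}$. Each $Z_{i}$ is the quotient of $X_{F}\times\C^{g}$, for a facet $F$ of $P$, by a group $G$ which acts freely and properly discontinuously and preserves the boundary. The group $G$ permutes the compact fibers $X_{F}\times\{t\}$, so it acts properly discontinuously on $\C^{g}$. This action is free, because every automorphism of $X_{F}$ has a fixed point by the holomorphic Lefschetz formula. Therefore $(Z_{i},\partial Z_{i})$ is a toric bundle over $B=\C^{g}/G$.

A minimal stratum $S\subset Z_{i}$ is a finite \'etale cover of $B$. It is projective, $K_{S}\equiv0$, and its universal cover is $\C^{g}$. By the decomposition theorem \cite{beauville}, $S$ has a finite \'etale cover by an abelian variety. So the real Chern classes of $B$ vanish, and (\ref{eq--chern}) gives $c_{2}(Z)\cdot H^{n-2}=0$.\qedhere
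\end{stepb}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--toric}]
The log cotangent bundle of a toric pair is trivial. So the proof of Theorem \ref{thm--main} applies, for any ample $H$, with $g=0$ and $d=n$. The charts are simply the strata. Hence $K_{0}$ is finite, and its poset of cells is opposite to that of $\cD(Z)$. The two complexes have the same barycentric subdivision, so $\Gamma=\pi_{1}(K_{0})$.

For $\gamma\in\Gamma$, the maps $\varphi_{\gamma\sigma}^{-1}\circ\varphi_{\sigma}$ glue to a deck transformation $\widehat{\gamma}$ of $\Phi$. The group $\Gamma$ acts simply transitively on the cells over a given stratum. Therefore $Z=\partial X_{P}/\Gamma$.

By Theorem \ref{thm--tiling}, $\gamma$ acts on $P$ by an integral affine map, and so it induces a toric automorphism $\gamma_{*}$ of $X_{P}$. Both $\gamma_{*}$ and $\widehat{\gamma}$ send $X_{\sigma}$ to $X_{\gamma\sigma}$, and they induce the same map of character lattices. Hence $\gamma_{*}^{-1}\widehat{\gamma}$ is a translation on each $X_{\sigma}$, and the images of the points $x_{\sigma}$ form a global section of the presheaf of Step \ref{step--map}.

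The torus $T$ of $X_{P}$ acts simply transitively on $\prod_{e\in E(v)}O_{e}$ for a vertex $v$. By Lemma \ref{lem--extension}, it acts simply transitively on the global sections. So $\widehat{\gamma}$ is the restriction of $\gamma_{*}t_{\gamma}$ for a unique $t_{\gamma}\in T$. Since $T\rtimes{\rm Aut}(\Sigma_{P})$ acts faithfully on $\partial X_{P}$, the map $\gamma\mapsto\gamma_{*}t_{\gamma}$ is a homomorphism. This is the required action.

If $\Gamma$ is trivial, then $K$ is finite. So $P$ is a polytope and $X_{P}$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--topology}]
Let $\Omega$ be the support of $\Sigma_{P}$ with the origin removed. Then $\Omega/\R_{>0}$ is the dual complex of $\partial X_{P}$, that is, the universal cover of $\cD(Z)$. The group $\Gamma$ acts on it freely, through a homomorphism $\Gamma\to{\rm Aut}(\Sigma_{P})\subset{\rm GL}_{n+1}(\Z)$. So this homomorphism is injective. If $P$ is bounded, we are in case (1).

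Suppose that $P$ is unbounded, and let $R\neq\{0\}$ be its recession cone. A form in $\Omega$ attains its minimum on $P$ along a bounded face, so it is positive on $R\setminus\{0\}$. Conversely, a form which is positive on $R\setminus\{0\}$ has compact sublevel sets on $P$, so it attains its minimum and belongs to $\Omega$. Therefore
\begin{equation}\label{eq--omega}
\Omega=\{\ell\mid\ell>0\text{ on }R\setminus\{0\}\}.
\end{equation}
This is an open convex cone not containing the origin. Hence $\Omega/\R_{>0}$ is contractible, and we are in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--cusp}]
The fiber $Z$ is connected because $V$ is normal. We construct $P$ from $H=\mathcal{O}_{Y}(-E)|_{Z}$, and we write
$$P=\{x\mid u_{F}(x)\geq c_{F}\text{ for all facets }F\}$$
with primitive $u_{F}$. Let $a_{F}>0$ be the coefficient in $E$ of the component $\Phi(X_{F})$.

Let $e$ be an edge of $P$, and put $C=\Phi(X_{e})$. Let $F_{1},\dots,F_{n}$ be the facets containing $e$, and let $F_{0}$ and $F_{\infty}$ be the remaining facets at its two ends. There is a relation
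$$u_{F_{0}}+u_{F_{\infty}}+\sum_{j=1}^{n}b_{j}u_{F_{j}}=0,$$
where $b_{j}$ is the self-intersection number of $X_{e}$ in the surface $\bigcap_{i\neq j,\,1\leq i\leq n}X_{F_{i}}$. Since $\Phi$ maps this surface isomorphically onto a stratum of $Z$, we also have $b_{j}=\Phi(X_{F_{j}})\cdot C$ on $Y$. The lattice length of $e$ is $H\cdot C=-E\cdot C$. Computing it by evaluating the above relation at an end of $e$, we obtain
$$c_{F_{0}}+c_{F_{\infty}}+\sum_{j}b_{j}c_{F_{j}}=E\cdot C=a_{F_{0}}+a_{F_{\infty}}+\sum_{j}b_{j}a_{F_{j}}.$$

For a vertex $v$, define $m_{v}\in\R^{n+1}$ by $u_{F}(m_{v})=c_{F}-a_{F}$ for all $F\ni v$. The two displayed relations show that $m_{v}$ is the same at both ends of each edge. So it does not depend on $v$, and after a translation we have $c_{F}=a_{F}>0$ for all $F$. Then $P$ is contained in its recession cone $R=\bigcap_{F}\{u_{F}\geq0\}$. Hence $P$ is unbounded and $R$ has nonempty interior. By (\ref{eq--omega}), the closure of $\Omega$ contains no line.

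Thus $\Gamma\subset{\rm GL}_{n+1}(\Z)$ preserves a nondegenerate open convex cone $\Omega$, and it acts freely, properly discontinuously and cocompactly on $\Omega/\R_{>0}$. These are the conditions in \cite{tsuchihashi}.
\end{proof}

\subsection{On dual complexes of dimension two}
When $d=2$, the transport around a $2$-cell in Lemma \ref{lem--extension} need not be trivial. The following example uses this.

\begin{proof}[Proof of Theorem \ref{thm--example}]
Let $Q$ be the octagon with vertices
$$(1,0),\ (2,0),\ (3,1),\ (3,2),\ (2,3),\ (1,3),\ (0,2),\ (0,1).$$
It is a Delzant polygon, and all its edges have lattice length one. On its toric surface, the boundary curves have self-intersection numbers $-2$ and $-1$ alternately. We glue two copies of $Q$ and eight unit squares in the pattern of the boundary of an octagonal prism, so that each square joins a $(-1)$-edge of one octagon to a $(-2)$-edge of the other. This gives a Delzant tiling $K$ of the $2$-sphere.

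Consider the graded ring whose degree $k$ part has a basis indexed by the lattice points of the $k$-th dilate of $K$. The product of two basis elements is given by their sum if they lie over a common cell, and it is zero otherwise. Let $W$ be the Proj of this ring. It is the union of the toric surfaces of the ten polygons. Its affine chart at each vertex of $K$ is $\{xyz=0\}\subset\C^{3}$, and these charts cover $W$. So $W$ is a projective snc surface with toric components. It is simply connected by the argument in Step \ref{step--cover} of the proof of Theorem \ref{thm--main}.

Suppose that $W$ is an snc divisor in a smooth threefold, and let $W_{0}\simeq\mathbb{P}^{1}\times\mathbb{P}^{1}$ be the component of a square. The degree of the normal bundle of $W_{0}$ on a double curve is the self-intersection number of that curve in the other component. So the normal bundle has degrees $-1$ and $-2$ on two fibers of the same ruling, which is impossible. In particular, $W$ is not of the form $\partial X_{P}$.

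Let $A$ be an abelian variety of dimension $n-2$, and put $Z=W\times A$. The log cotangent bundles of its components are trivial, and its universal cover is $W\times\C^{n-2}$. In both $W\times\C^{n-2}$ and $\partial X_{P}\times\C^{n-2}$, the fibers over $\C^{n-2}$ are the classes of points joined by chains of compact curves. So an isomorphism between these two spaces would give $W\simeq\partial X_{P}$, a contradiction.
\end{proof}

\section{Appendix. On the unbounded case}\label{sec5}

We comment on case (2) of Theorem \ref{thm--topology}. Let $R$ be the recession cone of $P$, and put $r=\dim R$, so that $1\leq r\leq n+1$.

Both extreme values occur. In Mumford's degenerations of abelian varieties with smooth total space \cite{mumford}, $\Omega$ is a half-space, $r=1$ and $\Gamma\simeq\Z^{n}$. For Tsuchihashi's cusps \cite{tsuchihashi}, we have $r=n+1$. These include examples in which $\Omega$ is the positive cone of an anisotropic rational quadratic form of signature $(1,3)$, so that $\cD(Z)$ is a closed hyperbolic $3$-manifold.

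Theorem \ref{thm--toric} covers the intermediate values of $r$ as well, but it does not describe the algebraic structure of $\Gamma$ in those cases. We do not know whether $\Gamma$ is always built from the two extreme types.

\begin{ques}
Is the linear span $U$ of $R$ a rational subspace, and is the kernel of $\Gamma\to{\rm GL}(U)$ virtually isomorphic to $\Z^{n+1-r}$?
\end{ques}

\end{document}
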